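\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}{\operatorname{av}}
\begin{document}

\title{Infinite tilt modulus of elastic manifolds with columnar disorder
and pinning of two-dimensional quantum crystals: exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elastic media of dimension $d+1$ with columnar disorder, or
equivalently $d$-dimensional quantum elastic media with static disorder,
without replicas and at a finite number of components.
(i) For a scalar manifold in a Gaussian potential with a non-negative
correlator of finite range, we prove that a small transverse field $h$
produces a tilt $\theta\le\exp[-(\ln 1/h)^\alpha]$ for any $\alpha<1+1/d$.
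Thus $c_{44}=\infty$, and all nonlinear tilt susceptibilities vanish too.
This holds in every dimension $d\ge1$, including $d>4$, where the variational
method finds no localization at weak disorder.
(ii) For periodic media in $d=2$ with bounded random-phase pinning and any
number of components, we prove that the Drude weight vanishes, i.e. that
$c_{44}(\omega)\to\infty$ as $\omega\to0$.
Both results hold for arbitrarily weak disorder and for arbitrarily strong
thermal (respectively quantum) fluctuations.
\end{abstract}
\maketitle

\section{Introduction}

A flux lattice pinned by columnar defects and a quantum crystal in a static
random potential are described by the same functional integral, with the
direction $\tau$ of the columns playing the role of imaginary time. Disorder is
expected to produce a localized phase, the Bose glass \cite{FWGF,NV}. Its
signature is an infinite tilt modulus $c_{44}$ in the first problem and the
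absence of a Drude peak in the second.

Giamarchi and Le Doussal (GL) \cite{GL} obtained both signatures from the
Gaussian variational method (GVM), building on the picture of Fukuyama and Lee
\cite{FL}. In their solution, replica symmetry breaking generates a mass for all
modes of nonzero frequency when $d<4$. This gives $c_{44}=\infty$ and a
conductivity $\sigma(\omega)\sim\omega^2$. The method is controlled only when
the number $N$ of components is infinite.

At finite $N$ the main tool has been the functional renormalization group (FRG).
Its expansion in $4-d$ predicts a threshold field below which there is no tilt
\cite{Balents,Fedorenko}, and a truncated nonperturbative version describes
$d=1$ \cite{DD}. Semiclassical arguments give other frequency dependences for
$\sigma$ \cite{AR,Fogler}. None of these treatments is a proof. Rigorous work has
dealt with free energies at large $N$ \cite{BK}, the roughness of classical
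ground states \cite{DEHP}, and the absence of long range order \cite{AW,AGL}.
These results do not determine the response to a tilt.

The difficulty comes from fluctuations. Without them a single bistable region is
an obstacle to motion. For this reason rare regions are expected to give a
critical force even above four dimensions \cite{Fisher,CDR}, and gaps between
minimal surfaces in periodic media give cusps in the surface tension \cite{CGN}.
With fluctuations, a region of fixed size can tunnel and follow a slow enough
motion. Indeed the periodic model in $d=1$ is delocalized by strong fluctuations
\cite{GS}.

Here we prove two localization results that hold at any strength of the
fluctuations and of the disorder. To our knowledge neither had been proved in any
range of parameters with nonzero fluctuations.

The first concerns the random manifold. Its tilt vanishes faster than any power
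of the field, in every dimension. The mechanism is a family of rare wells of size
$R$. Up to logarithms in the exponents, they occur with probability $e^{-R^d}$,
while the manifold tunnels into them with the much smaller amplitude
$e^{-R^{d+1}}$. For $d>4$ and weak disorder the conclusion is opposite to that of
the GVM.

The second concerns periodic media in $d=2$, the case of flux lattices and Wigner
crystals. We show that a Drude peak is incompatible with exact sum rules.

Section~\ref{sec:models} defines the models and states the two theorems.
Section~\ref{sec:general} collects general tools. The random manifold is treated
in Section~\ref{sec:manifold} and the periodic problem in
Section~\ref{sec:quantum}. Section~\ref{sec:concl} lists what remains open.
Technical estimates are proved in the Appendices.

\section{Models}\label{sec:models}

\subsection{general model}

We use the model of GL with a lattice cutoff in the transverse directions,
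\begin{equation}
{\cal H}=\int d\tau\sum_{x\in\Lambda}\Big[\frac c2(\partial_\tau\phi_x)^2
+\frac c2\sum_e(\nabla_e\phi_x)^2+W(\phi_x,x)\Big],
\end{equation}
and weight $e^{-{\cal H}/T}$. Here $\Lambda=(\mathbb Z/L\mathbb Z)^d$ has $n=L^d$
sites, $\nabla_e\phi_x=\phi_{x+e}-\phi_x$, and $\tau$ runs over the whole line.
In the quantum problem $T$ stands for $\hbar$, and we study the ground state.

Our hypotheses are unchanged when $\phi$ and $W$ are rescaled, so we may set
$c=T=1$. The rescaled potential is written $V_x(\phi)$. The quantum Hamiltonian is
\begin{equation}\label{H}
H=-\frac12\sum_x\partial_x^2+U(\phi),\qquad
U(\phi)=\frac12\|\nabla\phi\|^2+\sum_xV_x(\phi_x),
\end{equation}
where $\partial_x=\partial/\partial\phi_x$. Its ground state energy is $E_0$.

We write $(f,g)$ and $\|f\|$ for the scalar product and norm of
$\ell^2(\Lambda)$, and $\|f\|_Q$ for the norm restricted to a set $Q$.
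The lattice Laplacian is $\Delta$, the constant function is $\one$, and
$Q_r=\{|x|\le r\}$, with $|x|$ the sup norm. Brackets are quantum averages and an
overline is the disorder average. From now on $C$ and $c$ denote positive
constants, independent of $L$, which may change from line to line.

\subsection{random manifold in a transverse field}

Here $N=1$. The $V_x$ are independent centered Gaussian processes with
$\overline{V_x(\phi)V_x(\phi')}={\cal C}(\phi-\phi')$. The correlator ${\cal C}$
is smooth, non-negative, of compact support and not identically zero. To make the
sample finite in the direction of $\phi$ as well, we periodize ${\cal C}$ with
period $L$. The configuration space is then
${\cal M}=\mathbb R^\Lambda/L\mathbb Z\one$.

A transverse field adds $-h\int d\tau\sum_x\partial_\tau\phi_x$ to ${\cal H}$. It
acts as an imaginary vector potential \cite{HN}: the free energy per unit length
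is the principal eigenvalue $E(h)$ of
$H_h=-\frac12\sum_x(\partial_x+h)^2+U$. The tilt is $\theta_L(h)=-E'(h)/n$.
Without disorder $\theta_L=h$.

\begin{theorem}\label{th1}
Let $d\ge1$. For every such ${\cal C}$ and every $\alpha<1+1/d$ there is $h_0>0$
such that
\begin{equation}
\limsup_{L\to\infty}\overline{\theta_L(h)}\le\exp\big[-(\ln 1/h)^\alpha\big]
\qquad\text{for }0<h<h_0 .
\end{equation}
\end{theorem}
In particular $c_{44}=\lim_{h\to0}h/\theta$ is infinite.

\subsection{periodic medium in $d=2$}

Now $d=2$ and $\phi_x\in\mathbb R^N$, with
\begin{equation}
V_x(\phi)=\sum_{K\in{\cal K}}{\rm Re}\big(a_{x,K}\,e^{iK\cdot\phi}\big).
\end{equation}
${\cal K}$ is a finite set of nonzero vectors spanning $\mathbb R^N$. The single
cosine model has $N=1$, and the flux lattice with isotropic elasticity has $N=2$.

The complex amplitudes $a_{x,K}$ are independent, and their law depends only on
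$K$. This law is rotation invariant and has a bounded density, whose support is
compact and contains $0$. An example is a Gaussian of any variance, cut off at any
level. We add $m^2\|\phi\|^2/2$ to $U$ as an infrared regulator.

Let $\nu_j>0$ be the excitation energies of $H$ and $|j\rangle$ the corresponding
real eigenstates. For real functions $X,Y$ of $\phi$ define
\begin{equation}
d\mu_{XY}(\nu)=\sum_{j\ge1}2\nu_j\langle0|X|j\rangle\langle j|Y|0\rangle
\delta(\nu-\nu_j)\,d\nu,\qquad
G_\omega(X,Y)=\int\frac{d\mu_{XY}(\nu)}{\nu^2+\omega^2}.
\end{equation}
$G_\omega$ is the connected Matsubara correlation function, and $\chi=G_0$ is the
static susceptibility. Let $\varphi_x$ be the component of $\phi_x$ along a fixed
unit vector, and put $\varphi(f)=\sum_xf_x\varphi_x$. The frequency dependent tilt
modulus of GL is given by
\begin{equation}
{\cal D}(\omega)=\frac1{c_{44}(\omega)}
=\frac{\omega^2}{n}\,\overline{G_\omega(\varphi(\one),\varphi(\one))}.
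\end{equation}
The measure $n^{-1}\overline{d\mu_{\varphi(\one)\varphi(\one)}}$ is
${\rm Re}\,\sigma(\nu)\,d\nu$, normalized to total weight one. Hence
${\cal D}(0^+)$ is the Drude weight in units of that of the pure system.

\begin{theorem}\label{th2}
For every such disorder and every direction of $\varphi$,
\begin{equation}
\lim_{\omega\to0}\ \limsup_{m\to0}\ \limsup_{L\to\infty}\ {\cal D}(\omega)=0 .
\end{equation}
\end{theorem}

\section{General properties}\label{sec:general}

\subsection{statistical tilt symmetry}

A nonrandom shift $\phi\to\phi+u$ preserves the kinetic energy. It replaces $V_x$
by $V_x(\cdot+u_x)$, which has the same law \cite{SVBO}. In the periodic model the
shift only rotates the phases of the $a_{x,K}$. There the symmetry therefore
survives conditioning on the moduli $|a_{x,K}|$.

\subsection{a variational bound on the tilt}

Consider the random manifold with $h>0$, and write $\theta=\theta_L(h)$. The
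operators $H_{\pm h}$ are adjoint to each other. Write their positive principal
eigenfunctions as $\psi e^{\pm\Sigma}$ with $\int\psi^2=1$, and set
$v_x=h+\partial_x\Sigma$. The sum and the difference of the two eigenvalue
equations are
\begin{equation}\label{pair}
H\psi=\big[E(h)+\tfrac12|v|^2\big]\psi,\qquad \partial\cdot(\psi^2v)=0 .
\end{equation}
We take averages in the state $\psi$. The second equation gives
$\langle v\cdot\partial f\rangle=0$ for $f=\Sigma$ and for Lipschitz functions $f$
on ${\cal M}$. There are no boundary terms, since in the noncompact directions the
eigenfunctions have Gaussian decay and their logarithmic gradients grow at most
linearly.

First order perturbation theory gives $\langle\sum_xv_x\rangle=n\theta$, and hence
$\langle|v|^2\rangle=nh\theta$. It follows that $0\le\theta\le h$ and
$E(h)\le E_0$. By (\ref{pair}) the excess energy of $\psi$ satisfies
\begin{equation}\label{excess}
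{\cal E}=\langle H\rangle-E_0\le nh\theta/2 .
\end{equation}

Let $\Theta$ be a Lipschitz function on $\mathbb R^\Lambda$ with
$\Theta(\phi+L\one)=\Theta(\phi)+k$. Then $\Theta-(k/nL)\sum_x\phi_x$ is a
function on ${\cal M}$, so $\langle v\cdot\partial\Theta\rangle=k\theta/L$. The
Cauchy--Schwarz inequality yields
\begin{equation}\label{leggett}
\theta\le h\,\Big(\frac{nL}{k}\Big)^2\,\frac{\langle|\partial\Theta|^2\rangle}{n}.
\end{equation}
This is a finite field version of Leggett's bound on the superfluid fraction
\cite{Leggett}. We shall choose $\Theta$ to vary only where $\psi$ is very small.

\subsection{forbidden regions}

The next lemma is an Agmon estimate \cite{Agmon} for many regions at once. It uses
the localization formula \cite{CFKS}: if $\sum_j\beta_j^2=1$, then
\begin{equation}\label{ims}
\langle\psi|H|\psi\rangle=\sum_j\langle\beta_j\psi|H|\beta_j\psi\rangle
-\frac12\sum_j\langle|\partial\beta_j|^2\rangle .
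\end{equation}
We write $\Prob$ for probabilities in the state $\psi$, and $F^D$ for the set of
points at Euclidean distance at most $D$ from $F$.

\begin{lemma}\label{agmon}
Let $F_i$, $i\in I$, be finitely many subsets of ${\cal M}$. Let $B\ge0$ and
$D\sqrt A\ge3$. Suppose that for each $S\subset I$, every normalized wave function
supported in $\bigcap_{i\in S}F_i^D$ has energy at least $E_0+A|S|-B$. Then in any
state of excess energy ${\cal E}$,
\begin{equation}
\sum_i\Prob(F_i)\le\frac{8({\cal E}+B)}A+2|I|\,e^{-D\sqrt A}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Put $b=\sqrt A/2$ and define angles by
$\sin\vartheta_i=2^{-1/2}\big(e^{-b\,{\rm dist}(\phi,F_i)}-e^{-bD}\big)_+$.
They satisfy
$|\partial\vartheta_i|^2\le4b^2\sin^2\vartheta_i+2b^2e^{-2bD}$.
The functions
$\beta_S=\prod_{i\in S}\sin\vartheta_i\prod_{i\notin S}\cos\vartheta_i$ obey
\[
\sum_S\beta_S^2=1,\qquad \sum_S|S|\beta_S^2=\sum_i\sin^2\vartheta_i,\qquad
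\sum_S|\partial\beta_S|^2=\sum_i|\partial\vartheta_i|^2 .
\]
The hypothesis applies to each $\beta_S\psi$, so (\ref{ims}) gives
\[
{\cal E}+B\ge\frac A2\sum_i\langle\sin^2\vartheta_i\rangle
-\frac A4|I|e^{-D\sqrt A}.
\]
Finally $\sin^2\vartheta_i\ge1/4$ on $F_i$. \hfill$\square$

\section{Tilt response of the random manifold}\label{sec:manifold}

Let $R$ be a large integer, to be chosen as a function of $h$. We take
$L\to\infty$ at fixed $R$, and constants do not depend on $R$. Set
\begin{equation}
\Gamma=R^{d+1},\qquad \delta=e^{-\Gamma},\qquad \lambda=(\ln R)^4 .
\end{equation}

\subsection{control of the slopes}

A flat well is an obstacle only if the manifold is not too steep near it. Since
the wells are rare, we need a bound on slopes whose failures are rarer still.

Write the symbol of $-\Delta$ as $4d\sin^2\vartheta$ with
$0\le\vartheta\le\pi/2$. For $\ell=1,2,4,\dots$ let $\Pi_\ell$ be the low-pass
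filter with symbol $(\sin\ell\vartheta/\ell\sin\vartheta)^{2d+2}$. As in the
finite range decompositions of Ref.~\onlinecite{Bauerschmidt}, it is a polynomial
in $\Delta$, here of degree at most $(d+1)\ell$. The symbols satisfy
\begin{equation}\label{filter}
\Pi_1=1,\qquad 0\le\Pi_{2\ell}\le\Pi_\ell\le\min\{1,C(\ell|q|)^{-2d-2}\},\qquad
1-\Pi_\ell\le C\ell^2(-\Delta).
\end{equation}

Let $\ell_1$ and $\ell_2$ be the first powers of two above $\Gamma^6$ and
$e^{3\Gamma}$. Put $\pi_\ell=\Pi_\ell-\Pi_{2\ell}$ for $\ell<\ell_2$, and
$\pi_{\ell_2}=\Pi_{\ell_2}$. There are at most $5\Gamma$ such operators and they
sum to $1$. By (\ref{filter}), the kernels of $\Pi_\ell$ and $\pi_\ell$ have
$\ell^2$ norm at most $C\ell^{-d/2}$, and their gradients have norm at most
$C\ell^{-d/2-1}$. Define
\begin{equation}
X_{x,e,\ell}=(\pi_\ell\nabla_e\phi)_x,\qquad
g_\ell=\begin{cases}\Gamma,&\ell<\ell_1,\\ 1/\Gamma,&\ell\ge\ell_1.\end{cases}
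\end{equation}
We call the site $x$ {\it regular} if $|X_{x,e,\ell}|\le g_\ell$ for all $e$ and
$\ell$. At a regular site
\begin{equation}\label{regular}
|\nabla_e\phi_x|\le5\Gamma^2,\qquad |(\Pi_{\ell_1}\nabla_e\phi)_x|\le5 .
\end{equation}

\begin{lemma}\label{slopes}
With disorder probability tending to one as $L\to\infty$, every state satisfies
$\sum_x\Prob(x\text{ is not regular})\le C\Gamma^3({\cal E}+n\delta)$.
\end{lemma}
The proof is in Appendix~\ref{app:slopes}.

\subsection{traps}

Let $w={\cal C}*1_{[-b,b]}/\int{\cal C}$, with $b$ fixed so large that $w=1$ on
$[-1,1]$. Then $0\le w\le1$, and $w$ vanishes outside some interval $[-t_0,t_0]$.
Put $M=\Gamma^7$ and $Z=M^{d+2}$. We say that there is a {\it trap} at site $0$
and height $0$ if
\begin{equation}\label{trap}
|V_x(t)+\lambda w(t)1_{x\in Q_R}|\le\ln R\qquad
\text{for all }x\in Q_M,\ |t|\le Z .
\end{equation}
Traps elsewhere are defined by translation.

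The event obtained by dropping the term $\lambda w$ in (\ref{trap}) has
probability at least $1/2$. Indeed the supremum of $|V_x|$ on a unit interval has
a Gaussian tail, and the number of intervals involved is a power of $R$.
Shifting a symmetric Gaussian event by a function of Cameron--Martin norm
$\varrho$ multiplies its probability by at least $e^{-\varrho^2/2}$
\cite{Ledoux}. The squared norm of ${\cal C}*f$ is $\int f\,({\cal C}*f)$, so here
$\varrho^2\le C\lambda^2R^d$.

We look for traps only on a grid, with sites $3M$ apart and heights $3Z$ apart.
The last spacing before closing a period may be larger. These events are
independent within one period. By the law of large numbers, with probability
tending to one, the number $k$ of traps per period satisfies
\begin{equation}\label{density}
k\ge p\,nL,\qquad p=\exp[-CR^d(\ln R)^8].
\end{equation}

\subsection{the barrier}

For a trap at the origin, we measure how far the manifold dips below the level
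$\zeta=\kappa R\sqrt\lambda$ by
\begin{equation}
Y(\phi)=\frac{\|(\zeta-\phi)_+\|_{Q_R}}{\zeta\,|Q_R|^{1/2}}.
\end{equation}
The small constants $\kappa$ and $\eta$ depend only on $d$ and are fixed in
Appendix~\ref{app:trap}. Define
\[
F=\{2\eta\le Y\le3\eta\text{ and all sites of }Q_M\text{ are regular}\},\qquad
D=R^{1+d/2},\qquad s^2=\eta^2\lambda|Q_R| .
\]
Call two configurations {\it close} if they differ by at most $1$ in each of the
linear functions
\begin{equation}\label{coords}
\phi_x\quad(x\in Q_{5R}),\qquad\qquad
X_{x,e,\ell}\quad(x\in Q_{3R},\ \ell<\ell_1).
\end{equation}

\begin{lemma}\label{classical}
For $R$ large and every $\phi\in F^D$ there is a shift $u$, supported in $Q_M$,
such that $U(\phi'+u)\le U(\phi')-s^2$ for all $\phi'\in F^D$ close to $\phi$.
\end{lemma}

The reason is that such a configuration gains little from the well. If it is
distorted, it pays to relax it. If it is not, it lies near the well and it pays
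to pull it in. The proof is in Appendix~\ref{app:trap}.

For a grid site $i$, let $F_i\subset{\cal M}$ be the union of the sets $F$ of all
traps at that site. We check the hypothesis of Lemma~\ref{agmon} for these sets.

Take a wave function supported in $\bigcap_{i\in S}F_i^D$. Split it by a product
partition of unity which, for each $i\in S$, confines each function
(\ref{coords}) to an interval of length one. Heights are taken modulo $L$. For each
$i$ there are at most $CR^d\ln R$ such functions, and their gradients are bounded.
By (\ref{ims}) the splitting costs at most $C|S|R^d\ln R\le|S|s^2/2$.

On $F^D$ all heights in $Q_M$ lie within $M^2$ of the trap, as shown in
(\ref{window}) below. So on each piece a single trap is involved at each $i\in S$,
and all configurations are close. The shifts of Lemma~\ref{classical} at different
sites have non-adjacent supports. Their sum therefore lowers $U$ by at least
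$|S|s^2$ on the whole piece. The translated piece has the same kinetic energy, and
its total energy is at least $E_0$ per unit norm.

Thus Lemma~\ref{agmon} applies with $A=s^2/2$ and $B=0$. Since
$D\sqrt A\ge\Gamma$ for large $R$,
\begin{equation}\label{barrier}
\sum_i\Prob(F_i)\le C({\cal E}+n\delta).
\end{equation}

\subsection{bound on the tilt}

To each trap, including periodic copies, attach the function of $Y$ that equals
$1$ for $Y\le2\eta$, equals $0$ for $Y\ge3\eta$, and is linear in between.
Subtract $1$ from it if the height of the trap is negative. Let $\Theta$ be the sum
over all traps. It counts the traps that the manifold has passed. The sum is
locally finite, and $\Theta(\phi+L\one)=\Theta(\phi)+k$.

If $Y>0$ for one trap, then $Y\ge3Z/(\zeta|Q_R|^{1/2})>1$ for every higher trap at
the same site. So at most one trap per grid site contributes to $\partial\Theta$.
Its contribution has norm at most $1/(\eta\zeta|Q_R|^{1/2})\le1$. It vanishes
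unless $\phi\in F_i$ or the cube of radius $M$ around $i$ contains an irregular
site. Contributions from different sites are orthogonal.

Lemma~\ref{slopes} and (\ref{barrier}) thus give
$\langle|\partial\Theta|^2\rangle\le C\Gamma^3({\cal E}+n\delta)$. Inserting this,
(\ref{excess}) and (\ref{density}) into (\ref{leggett}), we find
\begin{equation}\label{final}
\theta\le C\,h\,p^{-2}\,\Gamma^3\,(h\theta+\delta).
\end{equation}

Let $R$ be the largest integer with $R^d(\ln R)^9\le\ln(1/h)$. For small $h$ the
prefactor $Chp^{-2}\Gamma^3$ is below $1/2$, and (\ref{final}) gives
$\theta\le e^{-R^{d+1}}$. This holds with disorder probability tending to one, and
$\theta\le h$ otherwise. Since $R^{d+1}\ge(\ln1/h)^\alpha$ for small $h$,
Theorem~\ref{th1} follows.

\section{The periodic quantum problem in $d=2$}\label{sec:quantum}

${\cal D}$ is a non-negative quadratic form in the direction of $\varphi$, and
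${\cal K}$ spans $\mathbb R^N$. It is therefore enough to take $\varphi$ along some
$K\in{\cal K}$. In this section $k=|K|$ and $\Omega=(-\Delta+m^2)^{1/2}$.

We shall show that a Drude peak lets the phase difference between two distant
points turn smoothly under a weak force. A sum rule forbids this.

\subsection{sum rules}

The $f$-sum rule states that $\mu_{\varphi(f)\varphi(f)}$ has total weight
$\|f\|^2$. A force term $-\varphi(f)$ is removed by the shift $\Omega^{-2}f$, which
leaves a constant $-(f,\Omega^{-2}f)/2$. The tilt symmetry then gives
\begin{equation}\label{sts}
\overline{\chi(\varphi(f),\varphi(f))}=(f,\Omega^{-2}f).
\end{equation}

Write $f=f_1+f_2$ with $f_1=\Omega^2(\Omega^2+\omega^2)^{-1}f$. Apply
$(a+b)^2/(\nu^2+\omega^2)\le a^2/\nu^2+b^2/\omega^2$ to the matrix elements of
$\varphi(f_1)$ and $\varphi(f_2)$. With the two sum rules this gives
$\overline{G_\omega(\varphi(f),\varphi(f))}\le(f,(\Omega^2+\omega^2)^{-1}f)$. The
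ground state variance equals $\pi^{-1}\int_0^\infty G_\omega\,d\omega$, so
\begin{equation}\label{var}
\overline{\Var\varphi(f)}\le\tfrac12(f,\Omega^{-1}f).
\end{equation}
Both (\ref{sts}) and (\ref{var}) also hold at fixed moduli $|a_{x,K}|$.

Next let $O$ be the cosine or sine of $K'\cdot\phi_x$, for any $K'\in{\cal K}$.
Let $a$ be its real coefficient in $H$. Then
$\chi(O,O)=-\partial\langle O\rangle/\partial a\ge0$, and its integral over $a$ is
at most $2$. The amplitudes have a bounded density of compact support, so
\begin{equation}\label{local}
\overline{\chi(O,O)}\le C
\end{equation}
uniformly in $m$ and $L$. Integration over a random field is used in a similar way
in Refs.~\onlinecite{SS,AW}. The same bound follows for
$V_x'=\partial V_x/\partial\varphi_x$, which is a combination of such $O$ with
bounded coefficients.

Finally we introduce the spectral weight below $\omega$,
\begin{equation}\label{weight}
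{\cal S}_\omega(X,Y)=\int\frac{\omega^4\,d\mu_{XY}(\nu)}{(\nu^2+\omega^2)^2},
\qquad\text{so that}\qquad
\chi=2\int_0^\infty{\cal S}_\omega\frac{d\omega}{\omega^3}.
\end{equation}
It is a non-negative form, and the matrix ${\cal S}_\omega(\varphi_x,\varphi_y)$
has norm at most one.

\subsection{consequences of a Drude peak}

Suppose that Theorem~\ref{th2} fails. Since ${\cal D}$ increases with $\omega$,
there is $\epsilon>0$ with the following property. For every $J$ we can choose
$m\le e^{-J}$, and then $L$ as large as we wish, so that
${\cal D}(\omega)\ge\epsilon$ on $[e^{-J},1]$.

Below, $\omega$ lies in this interval and $\av$ denotes the average with weight
$d\omega/(J\omega)$. Constants may depend on $\epsilon$, and $o(1)$ refers to
$J\to\infty$. By Jensen's inequality,
$\sum_y\overline{{\cal S}_\omega(\varphi_0,\varphi_y)}\ge\epsilon^2$.

\paragraph*{Local amplitude of the sliding mode.}
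Let $r=\lceil\rho/\omega\rceil$, with $\rho$ a large constant, and let
$f=1_{Q_{2r}}*1_{Q_r}/|Q_r|$. Then $0\le f\le1$ and $f=1$ on $Q_r$. Because $d=2$,
we have $\|f\|^2\le C\omega^{-2}$. Let $f^x$ be $f$ centered at $x$, and define
\begin{equation}
\Psi_\omega(x)={\cal S}_\omega(\varphi_x,\varphi(f^x)).
\end{equation}

Multiplying the entries of a matrix by $(f_1*f_2)(x-y)$ increases its norm by at
most a factor $\|f_1\|\|f_2\|$, as one sees by expanding $f_1*f_2$ in plane waves.
This factor is at most $2$ for $f$, and at most $Cr^{-1/2}$ for $\nabla_ef$.
Applying the resulting matrix to $\one$ and using translation invariance gives the
first of the bounds
\begin{equation}\label{moments}
\overline{\Psi_\omega(0)^2}\le4,\qquad \overline{\Psi_\omega(0)}\ge\epsilon^2/2 .
\end{equation}
The second holds for $\rho$ large enough, because signals travel at finite speed.
It is proved in Appendix~\ref{app:cone}.

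\paragraph*{The amplitude is nearly uniform.}
We have
\[
\Delta\Psi_\omega(x)={\cal S}_\omega\big((\Delta\varphi)_x,\varphi(f^x)\big)
+\sum_{z\sim x}{\cal S}_\omega\big(\varphi_z,\varphi(f^z-f^x)\big).
\]
By the bound for $\nabla_ef$, the last sum has mean square at most $C\omega$. In
the first term we use the equation of motion,
\[
\langle j|(\Delta\varphi)_x|0\rangle
=(m^2-\nu_j^2)\langle j|\varphi_x|0\rangle+\langle j|V_x'|0\rangle .
\]
Since $|m^2-\nu^2|\,\omega^4/(\nu^2+\omega^2)^2\le\omega^2$, the part containing
$m^2-\nu_j^2$ has mean square at most $4\omega^4$. By Cauchy--Schwarz, the square
of the other part is at most $C\omega^{-2}{\cal S}_\omega(V_x',V_x')$.

Integrating with (\ref{weight}) and (\ref{local}) gives
$\av\overline{(\Delta\Psi_\omega)^2}\le C/J$. Summation by parts and
(\ref{moments}) then give $\av\overline{|\nabla\Psi_\omega|^2}\le CJ^{-1/2}$.
Hence the variable $\xi(x)=\av\min\{\Psi_\omega(x)^2,1\}$ satisfies
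\begin{equation}\label{xi}
\overline{|\xi(x)-\xi(0)|}\le C|x|J^{-1/4},\qquad
\overline{\xi(0)}\ge\epsilon^4/20 .
\end{equation}
For the last bound, apply Cauchy--Schwarz and (\ref{moments}) to
$|\Psi|=\min\{|\Psi|,1\}\max\{|\Psi|,1\}$.

\paragraph*{A large typical susceptibility.}
We have
$\sum_y{\cal S}_\omega(\varphi_y,\varphi(f^0))^2\le\|f\|^2\le Ce^{2J}$. So there is
a nonrandom site $y$, with $e^{2J}\le|y|\le2e^{2J}$, for which
$\xi'=\av{\cal S}_\omega(\varphi_y,\varphi(f^0))^2$ has mean $o(1)$. Put
$X=\varphi_0-\varphi_y$. By (\ref{weight}) and Cauchy--Schwarz,
\begin{equation}\label{chilow}
\chi(X,X)\ge2\int_{e^{-J}}^1
\frac{{\cal S}_\omega(X,\varphi(f^0))^2}{\|f\|^2}\frac{d\omega}{\omega^3}
\ge cJ\,\big[\tfrac12\xi(0)-\xi'\big].
\end{equation}

Fix a large $\ell$. Let ${\cal A}$ be the event that all amplitudes within distance
$\ell$ of $0$ or of $y$ have modulus at most $1/\ell$. Its probability $P$ is
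positive, and independent of $J$ once $J$ is large.

This event is almost uncorrelated with $\xi(0)$. To see this, average the
covariance $\overline{\xi(0)(1_{\cal A}-P)}$ over translations by $z\in Q_t$.
Replacing $\xi(z)$ by $\xi(0)$ costs at most $CtJ^{-1/4}$, by (\ref{xi}). Each
translate of ${\cal A}$ is independent of all but $C\ell^2$ of the others. So the
spatial average of $1_{\cal A}-P$ has root mean square at most $C\ell/t$. With
$t=J^{1/8}$ the covariance is $o(1)$.

Write $\mathbb E_{\cal A}$ for the disorder average conditioned on ${\cal A}$.
From (\ref{xi}) and (\ref{chilow}) we obtain
\begin{equation}\label{typical}
\mathbb E_{\cal A}\min\{\chi(X,X)/J,\,1\}\ge c_1-o(1),
\end{equation}
where $c_1>0$ does not depend on $\ell$.

\subsection{response to a static force}

Add $-sX/J$ to $H$, with $0\le s\le1$. Put $q(s)=\langle X\rangle_s$ and
$O_x(s)=\langle e^{ik\varphi_x}\rangle_s$. The event ${\cal A}$ involves only the
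moduli, so the tilt symmetry holds under $\mathbb E_{\cal A}$.

In particular the law of $q'(s)=\chi_s(X,X)/J\ge0$ does not depend on $s$. By
(\ref{sts}) its mean is at most $C\ln|y|/J\le C$.

The law of the sum of the susceptibilities of $\cos k\varphi_x$ and
$\sin k\varphi_x$ does not depend on $s$ either. By (\ref{local}) its conditional
mean is at most $C/P$. Cauchy--Schwarz gives
\begin{equation}\label{frozen}
\mathbb E_{\cal A}|O_x'(s)|\le J^{-1}(C/P)^{1/2}(CJ)^{1/2}=o(1).
\end{equation}
So the local order parameter does not move. In a nearly clean region, however, it
must follow the mean displacement.

\begin{lemma}\label{sensor}
There are $b_0>0$ and numbers $\epsilon_\ell$, tending to $0$ as $\ell\to\infty$,
such that for $x\in\{0,y\}$ and all $s$,
\[
\mathbb E_{\cal A}\big|O_x(s)-b\,e^{ik\langle\varphi_x\rangle_s}\big|
\le\epsilon_\ell+o(1).
\]
Here $b\ge b_0$ is nonrandom and independent of $s$, and $b_0$ does not depend on
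$\ell$ or $J$.
\end{lemma}

The proof is in Appendix~\ref{app:clean}. Let $z=q(s)-q(0)\ge0$. The lemma and
(\ref{frozen}) imply $\mathbb E_{\cal A}|e^{ikz}-1|\le C\epsilon_\ell+o(1)$. On the
other hand,
\[
\int_0^s\min\{q'(s'),1\}\,ds'\le\min\{z,s\}
\le\frac{\pi}{2k}|e^{ikz}-1|+s\,1_{z>\pi/k}.
\]
Since $\mathbb E_{\cal A}z\le Cs$, the event $z>\pi/k$ has conditional probability
at most $Cs$. Average, use (\ref{typical}), and let $J\to\infty$. This gives
\begin{equation}
c_1s\le C\epsilon_\ell+Cs^2 ,
\end{equation}
with constants independent of $\ell$ and $s$. Letting $\ell\to\infty$ and then
taking $s$ small gives a contradiction. This proves Theorem~\ref{th2}.

\section{Conclusions}\label{sec:concl}

We have established localization by correlated disorder at finite $N$ in two
settings, with no condition on the temperature or on the strength of the disorder.

For the random manifold, the field needed to sustain a tilt $\theta$ is at least
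$\exp[-(\ln1/\theta)^{1/\alpha}]$, which is larger than any positive power of
$\theta$. This is stronger than $c_{44}=\infty$. It also shows that localization
in this sense has no upper critical dimension. In the GVM the mass $\Sigma_1$ is
fixed by the marginality condition, which in the notation of GL reads
$1=-4V''(B)\int_q(cq^2+\Sigma_1)^{-2}$. For $d>4$ and weak disorder this has no
solution, and $c_{44}$ comes out finite. The traps that change this conclusion are
invisible to any order in the strength of the disorder.

For the periodic medium in $d=2$, Theorem~\ref{th2} confirms the prediction of GL
that, within elasticity theory, there is no delocalized phase. The dimension enters
twice. Every logarithmic interval of frequency contributes equally to
(\ref{chilow}), which fails in $d=3$. The Debye--Waller factor $b$ is nonzero,
which fails in $d=1$.

Several questions remain open. We have not proved the strictly positive threshold
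field predicted by the FRG for $d<4$. Theorem~\ref{th2} gives no exponent for
$\sigma(\omega)$, and its proof needs bounded amplitudes. The two theorems use
different definitions of $c_{44}$, namely the limits $h\to0$ and $\omega\to0$, and
we have not shown that these agree. Finally, the traps of
Section~\ref{sec:manifold} need a non-periodic potential, so periodic media in
$d\ge3$ are covered by neither theorem.

\appendix

\section{Slopes}\label{app:slopes}

We prove Lemma~\ref{slopes} by combining the tilt symmetry with Gaussian
concentration, as was done for classical ground states in Ref.~\onlinecite{DEHP}.

Fix $e$ and $\ell$, and write $X_x=X_{x,e,\ell}$ and $g=g_\ell$. We treat the sets
$F_x=\{X_x\ge g\}$; the other sign is identical. Split $\Lambda$ into at most
$C\ell^d$ classes $I$, in each of which the sites are more than $10(d+1)\ell$
apart. Then $|I|\le n_\ell=n\ell^{-d}$.

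For $S\subset I$ let $u=t(-\Delta)^{-1}\nabla_e^*\pi_\ell1_S$. The kernels of
$\pi_\ell$ centered at different sites of $I$ have disjoint supports, so
\[
(\nabla u,\nabla\phi)=t\sum_{x\in S}X_x,\qquad
\|\nabla u\|^2\le t^2\|\pi_\ell1_S\|^2\le C_1t^2\ell^{-d}|S| .
\]
Take $t=g\ell^d/(2C_1)$ and $A=g^2\ell^d/(16C_1)$. If $X_x\ge g/2$ for all
$x\in S$, the elastic energy of $\phi$ exceeds that of $\phi-u$ by at least
$2A|S|$. A wave function supported on such configurations therefore has energy at
least $E_0(V^S)+2A|S|$, where $V_x^S=V_x(\cdot+u_x)$.

Let $N_S$ be the number of sites in the support of $u$. For $\ell<\ell_2$ the
polynomial $\pi_\ell$ is divisible by $\Delta$, so $N_S\le C\ell^d|S|$. For
$\ell=\ell_2$ we use $N_S\le n$.

Condition on the disorder outside this support. Then $E_0(V)$ and $E_0(V^S)$ have
the same mean. Each is an infimum of jointly Gaussian variables of variance at most
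$\sigma^2={\cal C}(0)N_S$. Such an infimum deviates from its mean by $r$ in a given
direction with probability at most $e^{-r^2/2\sigma^2}$ \cite{Ledoux}. Hence
\[
E_0(V^S)\ge E_0(V)-r_S,\qquad r_S^2=8\,{\cal C}(0)N_S\,(\Gamma|S|+2\delta n_\ell),
\]
except with probability $2\delta^{|S|}e^{-2\delta n_\ell}$. The sum of these
probabilities over $S$ is at most $2e^{-\delta n_\ell}$. It tends to zero as
$L\to\infty$, while the number of classes and scales stays bounded.

For $\ell<\ell_2$, using $g^2\ell^{d/2}\ge\Gamma$,
\[
r_S\le C\ell^{d/2}\big(\sqrt\Gamma\,|S|+\delta n_\ell\big)\le A|S|+Cn\delta .
\]
For $\ell=\ell_2$ we have $r_S\le Cn\sqrt\Gamma\,\ell_2^{-d/2}\le Cn\delta$.

The Lipschitz constant of $X_x$ is at most $C\ell^{-d/2}$. So $X_x\ge g/2$ within
distance $D'=cg\ell^{d/2}$ of $F_x$, and
$D'\sqrt A\ge cg^2\ell^d\ge\Gamma$. Lemma~\ref{agmon}, with $D'$ and
$B=Cn\delta$, gives
\[
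\sum_{x\in I}\Prob(F_x)\le\frac{C({\cal E}+n\delta)}{g^2\ell^d}+2|I|\delta .
\]
Summing over classes, directions, signs and the at most $5\Gamma$ scales, and using
$g^{-2}\le\Gamma^2$, proves the lemma.

\section{Instability near a trap}\label{app:trap}

We prove Lemma~\ref{classical}. In this Appendix $C$ depends only on $d$. We choose
$\kappa$ small, then an auxiliary constant $\gamma\ll\kappa$, then
$\eta\ll\kappa\gamma^{d/2}$ with $\eta\le1/10$, and finally $R$ large.

\paragraph*{Preliminaries.}
Every configuration in $F^D$ satisfies
\begin{equation}\label{window}
\eta\le Y\le4\eta,\qquad |\phi|\le M^2\ \text{on }Q_M,\qquad
|\Pi_{\ell_1}\nabla_e\phi|\le6\ \text{on }Q_{3R}.
\end{equation}
The first and third bounds follow from the definition of $F$, from
(\ref{regular}), and from the Lipschitz constants $1/(\zeta|Q_R|^{1/2})$ and
$C\ell_1^{-d/2-1}$. For the second, note that $0<Y<1$ on $F$. So $\phi<\zeta$
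somewhere in $Q_R$, and $\phi>0$ somewhere in $Q_R$. With (\ref{regular}) this
bounds $|\phi|$ on $Q_M$ by $\zeta+CM\Gamma^2+D\le M^2$ throughout $F^D$.

Let $\phi'\in F^D$. Since $Y\le4\eta$, at most $17\eta^2|Q_R|$ sites of $Q_R$ have
$\phi'_x\le t_0$. By (\ref{trap}), any $u$ supported on $N_u$ sites of $Q_M$, with
$|u|\le Z/2$, satisfies
\begin{equation}\label{pot}
\sum_x\big[V_x(\phi'_x+u_x)-V_x(\phi'_x)\big]
\le2N_u\ln R+17s^2-\lambda\,\#\{x\in Q_R:|\phi'_x+u_x|\le1\}.
\end{equation}

\paragraph*{Relaxing a distortion.}
Let $y\neq0$ be supported on $N_y$ sites of $Q_M$, and put
$t=6(s+\sqrt{N_y\ln R})$. Suppose that
$(\nabla y,\nabla\phi')\ge t\|\nabla y\|$ for all $\phi'$ close to $\phi$. Then
$u=-ty/\|\nabla y\|$ lowers the elastic energy by at least
$t^2/2\ge18s^2+2N_y\ln R$. Summing its gradient along a line gives
$|u|\le t\sqrt{2M+2}\le Z/2$. By (\ref{pot}) this $u$ proves the lemma. We may
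therefore assume that no such $y$ exists.

Let $r$ be the power of two in $(\gamma R/2,\gamma R]$. Let $f$ be supported in
$Q_{3R}$ with $\|f\|=1$, let $x\in Q_{3R}$, and let $r\le\ell<\ell_1$. We apply the
assumption to the three functions
\[
(-\Delta)^{-1}(1-\Pi_r)f,\qquad (-\Delta)^{-1}(1-\Pi_r)\nabla_e^*f,\qquad
\pm(-\Delta)^{-1}\pi_\ell\nabla_e^*1_{\{x\}},
\]
in which the quotients are polynomials in $\Delta$. By (\ref{filter}) their
gradients have norms at most $Cr$, $1$ and $C\ell^{-d/2}$.

The first two are supported in $Q_{4R}$. For them $t\le Cs$, and
$(\nabla y,\nabla\phi')/\|\nabla y\|$ changes by at most $CR^{d/2}\le s$ between
close configurations. The third is supported on $C\ell^d$ sites of $Q_M$. For it
$(\nabla y,\nabla\phi')=\pm X_{x,e,\ell}(\phi')$, which changes by at most $1$.
We conclude that
\begin{gather}
\|(1-\Pi_r)\phi\|_{Q_{3R}}\le Crs,\qquad
\|(1-\Pi_r)\nabla_e\phi\|_{Q_{3R}}\le Cs,\label{short}\\
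|X_{x,e,\ell}|\le C\big(s\ell^{-d/2}+\sqrt{\ln R}\,\big).\label{mid}
\end{gather}

\paragraph*{Pulling the manifold into the well.}
Sum (\ref{mid}) over the $O(\ln R)$ scales $r\le\ell<\ell_1$ and use
(\ref{window}). On $Q_{3R}$ this gives
\[
|\nabla_e\Pi_r\phi|\le6+C(\ln R)^{3/2}+Csr^{-d/2}
\le C\eta\gamma^{-d/2}\sqrt\lambda\le\frac{\zeta}{6dR}.
\]
So $\Pi_r\phi$ varies by at most $\zeta$ on $Q_{3R}$.

By (\ref{short}), $|Y(\Pi_r\phi)-Y(\phi)|\le C\eta\gamma/\kappa\le\eta/2$, and
hence $0<Y(\Pi_r\phi)<1$. Thus $\Pi_r\phi$ is below $\zeta$ somewhere in $Q_R$ and
positive somewhere in $Q_R$. It follows that $|\Pi_r\phi|\le2\zeta$ on $Q_{3R}$.
Using (\ref{short}) again,
\[
\|\phi\|_{Q_{3R}}\le C\zeta R^{d/2},\qquad
\|\nabla_e\phi\|_{Q_{3R}}\le C\zeta R^{d/2-1}.
\]

Take $u=-\beta\phi$, where $0\le\beta\le1$, $\beta=1$ on $Q_R$, $\beta=0$ outside
$Q_{2R}$, and $|\nabla_e\beta|\le1/R$. Then $\|\nabla u\|\le C\zeta R^{d/2-1}$.
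For $\phi'$ close to $\phi$ the elastic energy rises by at most
\[
C\zeta^2R^{d-2}=C\kappa^2\lambda R^d\le\lambda|Q_R|/4 .
\]
Moreover $|\phi'+u|=|\phi'-\phi|\le1$ on all of $Q_R$. By (\ref{pot}) the total
energy falls by at least $\lambda|Q_R|/2\ge s^2$. This proves the lemma.

\section{Finite speed of propagation}\label{app:cone}

We prove the second bound in (\ref{moments}). Consider the symmetric matrix
\[
{\cal R}_{xy}(t)=\int\cos(\nu t)\,d\mu_{\varphi_x\varphi_y}(\nu)
=-i\langle[\varphi_x(t),p_y]\rangle ,
\]
where $p_y$ is conjugate to $\varphi_y$. It has norm at most one, and
\begin{equation}\label{time}
{\cal S}_\omega(\varphi_x,\varphi_y)
=\int_0^\infty\frac\omega2(1+\omega t)e^{-\omega t}\,{\cal R}_{xy}(t)\,dt .
\end{equation}

We need a Lieb--Robinson bound of the type proved in Ref.~\onlinecite{NRSS}, and
include the short argument. The Heisenberg equation is
$\ddot\phi_x=(\Delta-m^2)\phi_x-\partial_xV_x(\phi_x)$. Conjugation by $e^{iap_y}$
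gives a second solution, with initial data shifted by $a$ at $y$. The forces are
bounded, so by Duhamel's formula the two solutions differ by bounded operators.

Let $d_x(t)$ be the sum, over the $N$ components, of the norms of the differences
at $x$. Put $d(t)=\sum_xe^{|x-y|}d_x(t)$. Using
$\|e^{iA}-e^{iB}\|\le\|A-B\|$ and the bound on the amplitudes, we get
\[
d(t)\le|a|+v^2\int_0^t(t-t')\,d(t')\,dt',
\]
with $v$ independent of $L$, of $m\le1$ and of the sample. Hence
$d(t)\le|a|e^{vt}$. Letting $a\to0$ gives
$\sum_xe^{|x-y|}|{\cal R}_{xy}(t)|\le e^{vt}$.

Since $1-f$ vanishes on $Q_r$,
\[
\Big|\sum_y\overline{{\cal R}_{0y}(t)}\,(1-f_y)\Big|\le\min\{3,\,e^{vt-r}\}.
\]
The bound $3$ comes from the matrix norm estimate that precedes (\ref{moments}).
Insert this into (\ref{time}) and split the integral at $t=r/2v$. As
$r\ge\omega r\ge\rho$, we find
\[
\Big|\overline{\Psi_\omega(0)}
-\sum_y\overline{{\cal S}_\omega(\varphi_0,\varphi_y)}\Big|
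\le e^{-\rho/2}+\frac32\int_{\rho/2v}^\infty(1+t)e^{-t}dt .
\]
The right side is below $\epsilon^2/2$ for large $\rho$, uniformly in $\omega\le1$.

\section{The order parameter in a nearly clean region}\label{app:clean}

We prove Lemma~\ref{sensor}. By the tilt symmetry we may take $s=0$. We treat
$x=0$; the site $y$ is identical.

Let $\hat f_<(q)$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ for
$|q|\le\gamma$ and to $0$ for $|q|\ge2\gamma$. Let $g$ have Fourier transform
$(1-\hat f_<)/\Omega(q)$. Then $\varphi_0=\varphi(f_<)+\varphi(\Omega g)$. In $d=2$,
\[
0\le g_0\le n^{-1}\sum_{q\ne0}\Omega(q)^{-1}\le C .
\]
By (\ref{var}), $\mathbb E_{\cal A}\Var\varphi(f_<)\le C\gamma+1/(nm)$. We choose
$L$ so large that the last term is $o(1)$.

The operators $A_x=(\Omega\varphi)_x+\partial/\partial\varphi_x$ satisfy
$[H,A_x]=-(\Omega A)_x-V_x'$. Acting on the ground state $\psi_0$ gives the
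pull-through formula familiar from field theory,
\[
\sum_xg_xA_x\psi_0=-\sum_x\gamma_x(H-E_0)\,V_x'\psi_0,\qquad
\gamma_x(\nu)=\big[(\nu+\Omega)^{-1}g\big]_x .
\]
The symbol of $(\nu+\Omega)^{-1}g$ vanishes for $|q|\le\gamma$. It is therefore
smooth uniformly in $\nu\ge0$ and $m\le1$, and
$|\gamma_x(\nu)|\le C_\gamma(1+|x|)^{-3}$. On ${\cal A}$ we have
$|V_x'|\le C/\ell$ for $|x|\le\ell$, and $|V_x'|\le C$ elsewhere. Hence
\[
\varepsilon=\Big\|\sum_xg_xA_x\psi_0\Big\|\le C_\gamma/\ell .
\]

Let $\Phi(t)=\langle e^{it(\varphi_0-\langle\varphi_0\rangle)}\rangle$. Write
$\varphi(\Omega g)=\sum_xg_x(A_x-\partial/\partial\varphi_x)$ and integrate by
parts, using that $\psi_0$ is real. This gives
\[
\Big|\big\langle e^{it(\varphi_0-\langle\varphi_0\rangle)}\varphi(\Omega g)\big\rangle
-\tfrac i2\,t\,g_0\Phi(t)\Big|\le\varepsilon .
\]
At $t=0$ it says $|\langle\varphi(\Omega g)\rangle|\le\varepsilon$. Therefore
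\[
\big|\Phi'(t)+\tfrac12g_0t\,\Phi(t)\big|\le2\varepsilon+\sqrt{\Var\varphi(f_<)} .
\]
Integrating from $0$ to $k$ and averaging,
\[
\mathbb E_{\cal A}\big|\Phi(k)-e^{-g_0k^2/4}\big|
\le C_\gamma/\ell+C\sqrt\gamma+o(1).
\]
The lemma follows with $b=e^{-g_0k^2/4}$, on letting $\gamma$ tend to zero slowly
enough with $\ell$.

\end{document}
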